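# A short proof of the semi-orthogonal decomposition for the divided power algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be the divided power algebra in infinitely many variables in characteristic $p$. Ganapathy proved that the bounded derived category of finitely presented $\mathbf{GL}$-equivariant $D$-modules has a semi-orthogonal decomposition with one piece for each Frobenius twist of $D$. We give a short proof that uses only basic facts about polynomial functors. One linear substitution proves the underlying shift theorem, and extends it from finitely presented to finitely generated modules. Coherence and generation then follow from a single dévissage, and orthogonality follows from naturality.

## 1. Introduction

Let $k$ be an infinite field of characteristic $p>0$. Let $D=\operatorname{Div}(k^\infty)$, and let $D^{(r)}$ be its $r$-th Frobenius twist, regarded as a quotient of $D$. All modules are equivariant: they are module objects in the category of polynomial representations of $\mathbf{GL}_\infty$. The letter $L$ always denotes a simple polynomial representation. We write $\operatorname{Mod}_D$ for the category of $D$-modules and $\operatorname{mod}_D$ for the full subcategory of finitely presented ones.

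**Theorem 1** (Ganapathy [G3], for $k$ algebraically closed).

(a) *A finitely generated submodule of a finitely presented $D$-module is finitely presented. The category $\operatorname{mod}_D$ is an abelian subcategory of $\operatorname{Mod}_D$, closed under extensions.*

*Let $\mathcal T=\mathrm D^b(\operatorname{mod}_D)$, and let $\mathcal T_r$ be the triangulated subcategory generated by the modules $D^{(r)}\otimes L$, as $L$ varies.*

(b) *The subcategories $\mathcal T_r$, $r\ge0$, generate $\mathcal T$ as a triangulated category.*

(c) *$\operatorname{Hom}(\mathcal T_i,\mathcal T_r)=0$ for $i>r$.*

*Thus $\mathcal T=\langle\dots,\mathcal T_1,\mathcal T_0\rangle$ is a semi-orthogonal decomposition.*

Generation here uses only shifts and cones, not direct summands. The proof applies equally if $\mathcal T$ is defined as the full subcategory of $\mathrm D^b(\operatorname{Mod}_D)$ of complexes with finitely presented cohomology.

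The main step is the following shift theorem. Here $D_{[r,s]}\subset D^{(r)}$ is the subalgebra generated in degrees $\le p^s$, and $\Sigma_q$ is the Hasse–Schur derivative, recalled in §3.

**Theorem 2.** *Let $r\ge 0$ be an integer, $r\le s\le\infty$, and $q=p^r$. Let $M$ be a finitely generated $D_{[r,s]}$-module. For $t\gg0$, the module $\Sigma_q^tM$ has a finite filtration with quotients of the form $D_{[r,s]}\otimes L$. In particular it is flat.*

### Previous work

Shift theorems originate in Nagpal's work on FI-modules [N]. Ganapathy proved versions in characteristic $p$ for the exterior algebra [G1] and the polynomial ring [G2]. In [G3] he proved Theorem 1, and Theorem 2 for finitely presented modules. To my knowledge, that is the only existing proof. His later axiomatic paper [G4] studies generic categories for other algebras and takes structure theorems of this kind as input.

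The proof in [G3] has three parts.

* Coherence is deduced from Cohen's noetherianity theorem [C].
* The shift theorem is proved by the method of Li–Yu [LY]. This requires an analysis of the modules for which $M\to\Sigma_qM$ is bijective, using the socles of divided powers and results on weights from [G2].
* Orthogonality is deduced from a theory of local cohomology. This involves an Artin–Rees argument for injectives and a proof, following Djament [Dj], that shifting commutes with local cohomology.

### What is new

The proof below uses none of these tools and assumes no result of [G1]–[G4].

1. A substitution (Lemma 5) shows that one nonzero relation among the generators $L$ of a module eliminates all of them after a shift, leaving generators of lower degree. Theorem 2 follows at once. The argument needs no finiteness of relations, so for $s=\infty$ the result is stronger than the one in [G3].
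2. Since Theorem 2 does not depend on noetherianity, a single dévissage proves both (a) and (b). Noetherianity of $D_{[r,s]}$ for $s<\infty$ becomes a corollary.
3. Part (c) is proved directly in the derived category, from one commutative square.

Several ideas are borrowed. The shift functors, their elementary properties (Lemmas 3 and 4, reproved here), and the descent to the subalgebras $D_{[0,s]}$ are Ganapathy's. Dévissage along the map from a module to its shift comes from the theory of FI-modules [CEFN, N]. Eliminating a top-degree generator after a shift is Draisma's idea [Dr]. Snowden [S, §3] gave a version for modules over integral algebras in characteristic zero. Those arguments invert an element, which is not possible in positive degree in $D$, and Lemma 5 replaces that step. The argument for (c) adapts one of Djament and Vespa [DV, Lemme 1.17].

## 2. Conventions

### Polynomial functors

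As in [G3], we identify polynomial representations of $\mathbf{GL}_\infty$ with *polynomial functors*. These are direct sums of homogeneous strict polynomial functors from finite-dimensional vector spaces to vector spaces. We use the following standard facts [FS, §§2–3].

* Exactness can be checked on values. Every polynomial functor is the union of its subfunctors of finite length.
* A polynomial functor $W$ has finite length if and only if it has bounded degree and finite-dimensional values. We then call $W$ *finite* and write $\deg W$ for its top degree, with $\deg0=-1$.
* The torus $(k^\times)^t$ decomposes $W(k^t\oplus V)$ into weight spaces $W(k^t\oplus V)_\alpha$, with $\alpha\in\mathbb N^t$. The weight zero space is $W(V)$, and the projection onto it is induced by $\mathrm{pr}\colon k^t\oplus V\to V$. If $W$ is homogeneous of degree $n$, then $V\mapsto W(k^t\oplus V)_\alpha$ is homogeneous of degree $n-|\alpha|$.

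Let $A$ be a commutative algebra in polynomial functors. An $A$-module is a polynomial functor $M$ with a natural $A(V)$-module structure on $M(V)$. It is *finitely generated* if it is a quotient of $A\otimes W$ with $W$ finite. It is *finitely presented* if it is the quotient of such a module $A\otimes W$ by a finitely generated submodule. By lifting generators, the quotient of a finitely presented module by a finitely generated submodule is finitely presented.

We call a module *semi-induced* if it has a finite filtration with quotients $A\otimes W$, with each $W$ finite. After refining the filtration, we may take each $W$ simple.

### The algebras

Let $x_1,\dots,x_d$ be a basis of $V$. Then $D(V)$ has basis $x^{[b]}=\prod_i x_i^{[b_i]}$, for $b\in\mathbb N^d$. Divided powers satisfy

$$(v_1+\dots+v_h)^{[n]}=\sum_{n_1+\dots+n_h=n}v_1^{[n_1]}\cdots v_h^{[n_h]}.\tag{1}$$

The algebra $D(V)$ is generated by the elements $z_{ij}=x_i^{[p^j]}$, subject only to the relations $z_{ij}^p=0$.

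Let $I_r$ be the ideal generated by the elements of positive degree less than $p^r$. It is spanned by the $x^{[b]}$ with some $b_i$ not divisible by $p^r$, and $D^{(r)}=D/I_r$. Hence

$$D_{[r,s]}(V)=k[z_{ij}:1\le i\le d,\ r\le j\le s]/(z_{ij}^p).\tag{2}$$

This algebra has as a basis the $x^{[b]}$ with every $b_i$ divisible by $p^r$ and less than $p^{s+1}$. We include the cases $D_{[r,\infty]}=D^{(r)}$ and $D_{[s+1,s]}=k$. Three facts are immediate from (2).

* For $A=D_{[r,s]}$, we have $A(U\oplus V)=A(U)\otimes A(V)$.
* If $r\le s$ and $q=p^r$, then the degree $q$ part $A_q(V)$ is spanned by the $x_i^{[q]}$. The ideal $J\subset A$ generated by $A_q$ satisfies $A/J=D_{[r+1,s]}$.
* $D(V)$ is free over $D_{[0,s]}(V)$, and $D\otimes_{D_{[0,s]}}D_{[r,s]}=D^{(r)}$ for $r\le s+1$.

## 3. The shift theorem

Let $0\le a\le r\le s$, $q=p^r$ and $A=D_{[a,s]}$. For $t\ge0$, let $y_1,\dots,y_t$ be the standard basis of $k^t$. Put

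$$\mathbf q=(q,\dots,q)\in\mathbb N^t,\qquad \mathbf y=y_1^{[q]}\cdots y_t^{[q]}.$$

For an $A$-module $M$, define

$$(\Sigma^tM)(V)=M(k^t\oplus V)_{\mathbf q},\qquad \iota_M\colon M\to\Sigma^tM,\quad m\mapsto\mathbf y\,m.$$

Here $A(V)$ acts through the inclusion $V\subset k^t\oplus V$. The functor $\Sigma^t$ is exact, and it is the $t$-th iterate of $\Sigma=\Sigma^1$, which is the functor $\Sigma_q$ of Theorem 2. The map $\iota_M$ is $A$-linear and natural in $M$. For a module over the quotient $D_{[r,s]}$ of $A$, the constructions over the two algebras agree.

**Lemma 3.** *Let $W\neq0$ be finite. Then*

$$\Sigma^t(A\otimes W)=(A\otimes W)\oplus(A\otimes W'),$$

*where $W'$ is finite, $\deg W'<\deg W$, and $\iota$ is the inclusion of the first summand.*

*Proof.* Since $A(k^t\oplus V)=A(V)\otimes A(k^t)$, we have

$$\Sigma^t(A\otimes W)(V)=A(V)\otimes\bigoplus_{0\le\alpha\le\mathbf q}A(k^t)_{\mathbf q-\alpha}\otimes W(k^t\oplus V)_\alpha .$$

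The term with $\alpha=0$ in the direct sum is $k\mathbf y\otimes W(V)$. Let $W'(V)$ be the sum of the other terms. ∎

By exactness, it follows that $\Sigma^t$ preserves semi-induced modules and finitely presented modules.

The proof also describes the projection onto the first summand. It is the restriction of

$$\pi=\partial\otimes W(\mathrm{pr})\colon\ A(k^t\oplus V)\otimes W(k^t\oplus V)\longrightarrow A(V)\otimes W(V),\tag{3}$$

where $\partial\colon A(V)\otimes A(k^t)\to A(V)$ takes the coefficient of $\mathbf y$. The map $\pi$ vanishes on all weight spaces other than that of weight $\mathbf q$.

**For the rest of this section, $a=r$.** Thus $A=D_{[r,s]}$, and $J$ is the ideal generated by $A_q$.

**Lemma 4.** *Let $M$ be a quotient of $A\otimes W$, with $W\ne 0$ finite. Then $\operatorname{coker}\iota_M$ is a quotient of $A\otimes W'$, and $J^t\cdot\ker\iota_M=0$.*

*Proof.* The surjection $\Sigma^t(A\otimes W)\to\Sigma^tM$ sends the first summand into the image of $\iota_M$. This gives the first claim.

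Suppose $m\in M(V)$ and $\mathbf ym=0$. Given $v_1,\dots,v_t\in V$, apply the linear map $k^t\oplus V\to V$ that is the identity on $V$ and sends $y_j$ to $v_j$. We obtain $v_1^{[q]}\cdots v_t^{[q]}m=0$. These products generate $J^t(V)$. ∎

The next lemma is the key step.

**Lemma 5.** *Let $L$ be simple, and let $K\subset A\otimes L$ be a nonzero submodule. For some $t$, the module $\Sigma^t\big((A\otimes L)/K\big)$ is a quotient of $A\otimes L'$, where $L'$ is finite and $\deg L'<\deg L$.*

*Proof.* Choose a space $V$, with basis $x_1,\dots,x_d$, and a nonzero element

$$u=\sum_c x^{[c]}\otimes\ell_c\in K(V),\qquad \ell_c\in L(V),$$

written in the monomial basis of $A(V)$. Choose $b$ with $\ell_b\ne0$ and $|b|$ maximal. Every $b_i$ is divisible by $q$. Put $t=|b|/q$, and split $\{1,\dots,t\}$ into disjoint sets $S_1,\dots,S_d$ with $|S_i|=b_i/q$. Define

$$g\colon V\to k^t\oplus V,\qquad g(x_i)=x_i+\sum_{j\in S_i}y_j .$$

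Expand $g(x^{[c]})=\prod_i g(x_i)^{[c_i]}$ using (1). The factors involve disjoint sets of variables, so no binomial coefficients appear. The coefficient of $\mathbf y$ is therefore $x^{[c-b]}$ if $c\ge b$ componentwise, and $0$ otherwise. Since $\mathrm{pr}\circ g=\mathrm{id}_V$, formula (3) and the maximality of $|b|$ give

$$\pi(gu)=\sum_{c\ge b}x^{[c-b]}\otimes\ell_c=1\otimes\ell_b .$$

The element $gu$ lies in $K(k^t\oplus V)$. Its component of weight $\mathbf q$ lies in $(\Sigma^tK)(V)$ and has the same image under $\pi$. So the submodule $\pi(\Sigma^tK)$ of $A\otimes L$ meets $1\otimes L$ nontrivially. As $L$ is simple, this submodule contains $1\otimes L$, and hence equals $A\otimes L$.

In the decomposition $\Sigma^t(A\otimes L)=(A\otimes L)\oplus(A\otimes L')$ of Lemma 3, the submodule $\Sigma^tK$ thus projects onto the first summand. Therefore the second summand surjects onto $\Sigma^t(A\otimes L)/\Sigma^tK$. ∎

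**Proof of Theorem 2.** Call $M$ *good* if $\Sigma^tM$ is semi-induced for some $t$, and hence for all larger $t$. Since $\Sigma$ is exact, an extension of good modules is good.

We show by induction on $\deg W$ that every quotient $M$ of $A\otimes W$, with $W$ finite, is good. The case $W=0$ is trivial. A composition series of $W$ induces a finite filtration of $M$ with quotients $(A\otimes L)/K$, where $\deg L\le\deg W$. If $K=0$, this quotient is already semi-induced. If $K\ne0$, some shift of it is good by Lemma 5 and the induction hypothesis, so it is good itself. ∎

## 4. Coherence and generation

A class of modules has the *two-out-of-three property* if, whenever it contains two terms of a short exact sequence, it contains the third.

For $0\le s\le\infty$, put $R=D_{[0,s]}$. Let $\mathcal C_s$ be the smallest class of $R$-modules that has the two-out-of-three property and contains $0$ and the modules $D_{[r,s]}\otimes L$, for all simple $L$ and all integers $0\le r\le s+1$. It contains every semi-induced $D_{[r,s]}$-module.

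**Lemma 6.** *Every module in $\mathcal C_s$ is finitely presented.*

*Proof.* For an $R$-module $M$, put

$$H_n(M)(V)=\operatorname{Tor}_n^{R(V)}(M(V),k).$$

This is a polynomial functor, being the homology of the bar complex $M\otimes R^{\otimes\bullet}$. We claim that $H_n(M)$ is finite for all $n$ when $M\in\mathcal C_s$. By the long exact sequence, it suffices to treat $M=D_{[r,s]}\otimes L$.

Over $k[z]/(z^p)$, the module $k$ has a resolution by free modules of rank one, with differentials alternately $z$ and $z^{p-1}$. Take the tensor product of these resolutions for the finitely many $z=z_{ij}$ with $j<r$, and tensor the result with $D_{[r,s]}(V)\otimes L(V)$. By (2), this is a graded free resolution of $M(V)$ over $R(V)$. Its $n$-th term has finitely many generators, all of degree at most $np^r+\deg L$. This bound does not depend on $V$. So $H_n(M)$ has finite-dimensional values and bounded degree, which proves the claim.

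In particular, $H_0(M)=M/R_+M$ is finite for $M\in\mathcal C_s$. By the graded Nakayama lemma, every module in $\mathcal C_s$ is finitely generated. Finally, for $M\in\mathcal C_s$ and $W$ finite, the kernel of a surjection $R\otimes W\to M$ lies in $\mathcal C_s$, so it too is finitely generated. ∎

**Proposition 7.** *If $s<\infty$, every finitely generated $D_{[0,s]}$-module lies in $\mathcal C_s$.*

*Proof.* We show by descending induction on $r$ that every finitely generated module $M$ over $A=D_{[r,s]}$ lies in $\mathcal C_s$. For $r=s+1$ we have $A=k$, so $M$ is an iterated extension of simple functors, and the claim holds.

Let $r\le s$. Write $M$ as a quotient of $A\otimes W$ with $W$ finite, and use a second induction on $\deg W$, starting from $W=0$. By Theorem 2, there is an exact sequence

$$0\to N\to M\xrightarrow{\ \iota_M\ }\Sigma^tM\to Q\to0$$

with $\Sigma^tM$ semi-induced over $A$. By Lemma 4 and the induction on degree, $Q\in\mathcal C_s$. Hence $M/N\in\mathcal C_s$.

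It follows that the kernel of $A\otimes W\to M/N$ lies in $\mathcal C_s$. This kernel is finitely generated by Lemma 6, and it surjects onto $N$. So $N$ is generated by a finite subfunctor $U$.

By Lemma 4, $J^tN=0$. Each $J^iN/J^{i+1}N$ is a module over $A/J=D_{[r+1,s]}$, generated by the image of the finite functor $A_q^{\otimes i}\otimes U$. It lies in $\mathcal C_s$ by the induction on $r$. Hence $N\in\mathcal C_s$, and so $M\in\mathcal C_s$. ∎

**Proof of Theorem 1(a) and (b).** We first show that

$$\operatorname{mod}_D=\mathcal C_\infty.\tag{4}$$

One inclusion is Lemma 6. For the other, let $M=\operatorname{coker}(D\otimes U\to D\otimes W)$, with $U$ and $W$ finite. Choose $s<\infty$ with $p^s\ge\deg U$, and put $R=D_{[0,s]}$. For degree reasons, $U$ maps into $R\otimes W$. Hence $M=D\otimes_RM_0$, where $M_0=\operatorname{coker}(R\otimes U\to R\otimes W)$.

By Proposition 7, $M_0\in\mathcal C_s$. The functor $D\otimes_R-$ is exact and sends $D_{[r,s]}\otimes L$ to $D^{(r)}\otimes L$. It therefore sends $\mathcal C_s$ into $\mathcal C_\infty$. This proves (4).

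By (4), $\operatorname{mod}_D$ has the two-out-of-three property, so it is closed under extensions. If $N$ is a finitely generated submodule of a finitely presented module $M$, then $M/N$ is finitely presented, and hence so is $N$. Thus the image and cokernel of a map in $\operatorname{mod}_D$ are finitely presented, and then so is its kernel. This proves (a).

Let $\mathcal T'$ be the triangulated subcategory generated by all the $\mathcal T_r$. The modules that lie in $\mathcal T'$ form a class with the two-out-of-three property, and this class contains every $D^{(r)}\otimes L$. By (4), it contains $\operatorname{mod}_D$. A bounded complex is an iterated extension of shifts of its cohomology modules, so $\mathcal T'=\mathcal T$. This proves (b). ∎

## 5. Orthogonality

**Proof of Theorem 1(c).** Let $i>r$, $X=D^{(i)}\otimes L_1$ and $Y=D^{(r)}\otimes L_2$, with $L_1$ and $L_2$ simple. By the long exact sequences for $\operatorname{Hom}$, it suffices to show that every morphism $f\colon X\to Y[n]$ in $\mathcal T$ is zero, for all $n\in\mathbb Z$.

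Use the shift on $D$-modules with $q=p^r$ and $t=1$. The functor $\Sigma$ is exact and preserves finitely presented modules. Applying $\Sigma$ and $\iota$ termwise to complexes therefore gives an endofunctor $\Sigma$ of $\mathcal T$ and a natural transformation $\iota\colon\mathrm{id}\to\Sigma$. Naturality says that

$$\iota_{Y}[n]\circ f=\Sigma(f)\circ\iota_X .$$

The map $\iota_X$ is zero, because $y_1^{[q]}$ lies in $I_i$, which annihilates $X$. The map $\iota_Y$ is a split monomorphism, by Lemma 3 applied to $A=D^{(r)}$. Hence $f=0$. ∎

This completes the proof of Theorem 1.

## 6. Complements

The remaining main results of [G3] follow from the same arguments.

**Other base algebras.** Sections 4 and 5 apply unchanged when the lower index $0$ is replaced by any integer $a\ge 0$. So Theorem 1 holds for every algebra $D_{[a,s]}$, with pieces generated by the modules $D_{[r,s]}\otimes L$ for integers $a\le r\le s+1$.

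**Noetherianity.** Let $s<\infty$, and let $N$ be any submodule of a finitely generated $D_{[r,s]}$-module $M$. By Proposition 7, both $M$ and $M/N$ lie in $\mathcal C_s$. Hence $N\in\mathcal C_s$, and $N$ is finitely generated by Lemma 6.

**The spectrum.** A proper equivariant ideal $\mathfrak p$ is *$\mathbf{GL}$-prime* if $\mathfrak a\mathfrak b\subset\mathfrak p$ implies $\mathfrak a\subset\mathfrak p$ or $\mathfrak b\subset\mathfrak p$, for all equivariant ideals $\mathfrak a,\mathfrak b$.

Let $K$ be a nonzero equivariant ideal of $A=D^{(r)}$. Lemma 5 with $L=k$ gives $\Sigma^t(A/K)=0$ for some $t$. By Lemma 4, $K\supset J^t$, where $J=I_{r+1}/I_r$. No power of $J$ is zero, since $\mathbf y\in J^t(k^t)$. It follows that $I_r$ is $\mathbf{GL}$-prime, and that a $\mathbf{GL}$-prime strictly containing $I_r$ contains $I_{r+1}$. So the $\mathbf{GL}$-primes of $D$ are exactly

$$0=I_0\subsetneq I_1\subsetneq I_2\subsetneq\cdots\subsetneq I_\infty=D_+ .$$

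Since this chain is well ordered, the nonempty Zariski closed sets are the sets $\{I_j:n\le j\le\infty\}$, for $0\le n\le\infty$.
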